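\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
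\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ext}{Ext}
\allowdisplaybreaks[1]

\begin{document}

\title{Optimal constants in the Riemann--Roch inequality on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langer proved that the error in the Riemann--Roch formula for a reflexive
sheaf on a normal surface is at most a constant times the rank. We find the
optimal constant in the lower bound for every normal proper surface in
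characteristic zero. It is expressed through the geometric genera of the
singularities and a covering radius attached to their resolution graphs.
For local complete intersections we show that the error is never positive,
which determines the best constant in Langer's theorem for such surfaces in
characteristic zero. In characteristic $p$ the optimal lower constant can be
larger. We bound the excess by a topological term which is independent of
$p$ and is attained by all cones.
\end{abstract}

\section*{Introduction}

Chern classes of reflexive sheaves on normal surfaces originate in the work
of Wahl \cite{Wa}, and the general theory is due to Langer \cite{La0,LaI}.
Let $X$ be a normal proper surface over an algebraically closed field $k$,
and let $\cE$ be a reflexive sheaf of rank $r$ on $X$. By
\cite[Theorem 4.4]{LaI} the error
$$a(X,\cE):=\chi(X,\cE)-\Bigl(\frac12c_1(\cE).(c_1(\cE)-K_X)
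-\int_Xc_2(\cE)+r\chi(X,\cO_X)\Bigr)$$
is a sum of local terms $a(x,\cE)$ over the singular points. These terms
have been studied in rank one (see \cite{Bl,CM}) and computed for quotient
singularities (see \cite{La0}). The main theorem of \cite{LaII} says that
$|a(X,\cE)|\le Cr$ for some $C$ depending only on $X$. The constant produced
there depends on auxiliary choices: very ample cycles in characteristic zero
and a system of parameters in positive characteristic. The smallest possible
$C$ is the larger of the two numbers
$$\alpha^-(X)=\sup_\cE\frac{-a(X,\cE)}{\rk\cE},\qquad
\alpha^+(X)=\sup_\cE\frac{a(X,\cE)}{\rk\cE}.$$
Our main purpose is to compute $\alpha^-(X)$.

Let $\Gamma$ be the dual graph of a good resolution of a singular point $x$,
with exceptional divisor $E=\sum E_i$. Every finite covering graph $\Gamma'$
of $\Gamma$ inherits a negative definite intersection form. We call a
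rational cycle on $\Gamma'$ \emph{narrow} if its coefficients at any two
vertices with the same image in $\Gamma$ differ by less than $1$. Set
\begin{equation}\label{def:kappa}
\kappa(\Gamma)=\sup_{\Gamma',D}\ \min\left\{
\frac{-D'^2}{\deg(\Gamma'/\Gamma)}\ :\ D'\text{ is narrow and }
D'-D\text{ is integral}\right\},
\end{equation}
where $D$ runs through the rational cycles on $\Gamma'$. If only
$\Gamma'=\Gamma$ were allowed, this would be the square of the covering
radius of the lattice $\bigoplus\ZZ E_i$. Let $p_g$ be the geometric genus
of $x$, let $K$ be the canonical cycle of the resolution, and put
$$\lambda_x=p_g+\frac{K^2}{8}+\frac{\kappa(\Gamma)}{2}.$$
Finally, let $P_x$ be the rational cycle on $\Gamma$ with
$P_x.E_i=\max(0,(K+E).E_i)$ for all $i$.

\begin{Theorem}\label{main1}
Let $X$ be a normal proper surface over an algebraically closed field $k$.
\begin{enumerate}
\item If $k$ has characteristic zero, then every reflexive sheaf $\cE$ of
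rank $r$ on $X$ satisfies
$$a(X,\cE)\ge-r\sum_{x\in\Sing X}\lambda_x,$$
and the constant is optimal for every $X$. In other words,
$\alpha^-(X)=\sum_x\lambda_x$.
\item If $k$ has characteristic $p>0$, then
$$\sum_{x\in\Sing X}\lambda_x\le\alpha^-(X)\le
\sum_{x\in\Sing X}\Bigl(\lambda_x-\frac{P_x^2}{24}\Bigr).$$
The second inequality is an equality if all the singularities are cones over
smooth curves and we use their standard resolutions.
\end{enumerate}
\end{Theorem}

In particular, in positive characteristic the resolution graphs and the
geometric genera give a bound that does not involve $p$, and the coefficient
$1/24$ cannot be lowered for any $p$. Our second result concerns the other
side of the inequality.

\begin{Theorem}\label{main2}
Let $X$ be a normal proper surface with local complete intersection
singularities over an algebraically closed field of any characteristic.
Then every reflexive sheaf $\cE$ of rank $r$ on $X$ satisfies
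$$\chi(X,\cE)\le\frac12c_1(\cE).(c_1(\cE)-K_X)-\int_Xc_2(\cE)
+r\chi(X,\cO_X).$$
Consequently, in characteristic zero the smallest constant $C$ for which
$|a(X,\cE)|\le Cr$ holds for all $\cE$ is $\sum_{x\in\Sing X}\lambda_x$.
\end{Theorem}

The number $\kappa(\Gamma)$ can be computed to any accuracy by linear
programming, and we give a formula for it when the fundamental cycle is
reduced. For example, an ordinary point of multiplicity $m$ on a surface in
$\PP^3$ has $\lambda_x=(m^3-m)/24$, and for Du Val singularities the values
are as follows:
$$\begin{array}{c|ccccc}
x&A_n&D_n&E_6&E_7&E_8\\ \hline
\lambda_x&\lfloor(n+1)^2/4\rfloor/(2n+2)&n/8&2/3&3/4&191/240
\end{array}$$

We do not determine $\alpha^-(X)$ for all surfaces in positive
characteristic. For singularities that are not complete intersections we
have only an upper bound for $\alpha^+$. Example \ref{ex:17} shows that no
analogue of Theorem \ref{main1}(1) is possible here, since $\alpha^+$ is not
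a function of the resolution graphs and the geometric genera.

The inequalities for $a(X,\cE)$ in Theorem \ref{main1} start from the Kummer
coverings and minimal extensions of \cite{LaII} (see also \cite{CS} for
optimal extensions over the blowup of a smooth point). Instead of estimating
the geometric genera of the coverings, we descend an equivariant extension
to a parabolic bundle and round its weights. To prove optimality we
construct bundles without relative cohomology for every extremal system of
weights. In rank one this step corresponds to the description of generic
line bundles by Nagy and N\'emethi \cite[Theorem 5.3.1]{NN}. The proof of
Theorem \ref{main2} adapts an argument used by Dutta \cite{Du} for modules
of finite length.

\medskip

Section 1 introduces weighted bundles and computes their Chern characters on
Kummer coverings. Section 2 contains the local form of Theorem
\ref{main1}(1), and Section 3 that of Theorem \ref{main1}(2). Upper bounds
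are treated in Section 4. In Section 5 we pass to proper surfaces and
compute the constants in examples.

\subsection*{Notation}

We follow the conventions of \cite{LaII}. Thus $f^{[*]}$ is the reflexive
pullback. In characteristic $p$ we write $F$ for the absolute Frobenius
morphism and $F^{[n]}$ for the reflexive pullback by $F^n$. A subbundle
always has a locally free quotient. Harder--Narasimhan slopes are counted
with multiplicities, so a bundle of rank $r$ on a curve has $r$ of them. We
put $t_+=\max(t,0)$.

\section{Weighted bundles on a resolution}

In Sections 1--4, unless stated otherwise, $X$ is the spectrum of the
henselized local ring of a normal algebraic surface over $k$ at a closed
point $x$, and $U=X\setminus\{x\}$. We fix a projective good resolution
$f:\tilde X\to X$ with reduced exceptional divisor $E=\sum_{i=1}^sE_i\ne0$,
and we put $e_i=-E_i^2$. The graph $\Gamma$ has one vertex for each $E_i$
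and one edge for each node of $E$. We write $\alpha_x^\pm$ for the supremum
of $\pm a(x,\cE)/\rk\cE$ over nonzero reflexive sheaves on $X$.

\subsection{Relative Chern classes}

An \emph{extension} of a reflexive sheaf $\cE$ is a vector bundle on
$\tilde X$ identified with $\cE$ over $U$. Reflexive sheaves on $\tilde X$
are locally free, so an extension amounts to a choice, for every $i$, of an
$\cO_{\tilde X,E_i}$-lattice in the generic fibre of $\cE$.

Let $\cF$ be an extension of rank $r$. The rational cycle $c_1(f,\cF)$ has
the same degree as $\cF$ on every $E_i$, and
$$\chi(f,\cF)=\dim H^0(U,\cF)/H^0(\tilde X,\cF)+\dim H^1(\tilde X,\cF).$$
In particular, $K=c_1(f,\omega_{\tilde X})$ and $p_g=\chi(f,\cO_{\tilde X})$.
The number $c_2(f,\cF)$ is the infimum of $\sum_{i<j}L_i.L_j/\deg\pi$, taken
over generically finite proper morphisms $\pi$ from regular surfaces to
$\tilde X$ and over filtrations of $\pi^*\cF$ whose quotients are line
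bundles with relative first Chern classes $L_i$. We put
$\Delta(f,\cF)=2rc_2(f,\cF)-(r-1)c_1(f,\cF)^2$. For a line bundle $\cL$ with
$L=c_1(f,\cL)$ we set
$$\theta_\cL(\cF)=\frac r2\Bigl(\frac{c_1(f,\cF)}r-\frac L2\Bigr)^2
-\frac{\Delta(f,\cF)}{2r},\qquad \theta=\theta_{\omega_{\tilde X}}.$$
This is the relative second Chern character of $\cF\otimes\cL^{-1/2}$. We
need the following results of Langer.
\begin{enumerate}
\item[(L1)] For every extension $\cF$ of $\cE$ one has
$$a(x,\cE)=\chi(f,\cF)+\theta(\cF)-r\bigl(p_g+K^2/8\bigr).$$
This is the definition of $a(x,\cE)$ after completing the square (see
\cite[Proposition 3.7]{LaI} and \cite[Section 1.1]{LaII}).
\item[(L2)] The number $\Delta(f,\cF)$ is non-negative and is unchanged by
twisting with a line bundle. Pullback by a generically finite proper
morphism of regular surfaces, including Frobenius, multiplies it by the
degree (see \cite[Proposition 3.2]{LaI}). In particular, $\theta_\cL\le0$.
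\item[(L3)] The term $a(x,\cE)$ is additive on direct sums, and
$a(x,\cE)/\rk\cE$ is bounded (see \cite[Lemma 2.3 and Theorem 1.1]{LaII}).
\item[(L4)] In characteristic zero there are numbers $\varphi(r)$, depending
only on $r$, with the following property. If $T$ is a rational cycle with
$T.E_i>0$ and $\mu_{\max}(\cF|_{E_i})-\mu_{\min}(\cF|_{E_i})\le T.E_i$ for
all $i$, then $\Delta(f,\cF)\le-\varphi(r)T^2$ (see
\cite[Lemma 1.4 and Remark 1.5]{LaII}).
\end{enumerate}
If $\cF$ and $\cF'$ extend the same sheaf, then $Z=c_1(f,\cF)-c_1(f,\cF')$
is an integral cycle, and (L1) gives
\begin{equation}\label{eq:discrete}
\theta_\cL(\cF)-\theta_\cL(\cF')=\chi(f,\cF')-\chi(f,\cF)+\tfrac12Z.(K-L)
\in\tfrac12\ZZ.
\end{equation}
If moreover $\cF'\subset\cF$ and $\cQ=\cF/\cF'$ is a bundle of rank $m$ on
$E_i$, then $\chi(f,\cF')-\chi(f,\cF)=\chi(\cQ)$, so by adjunction
\begin{equation}\label{eq:elementary}
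\theta_\cL(\cF)-\theta_\cL(\cF')=\deg\cQ-\frac m2(L+E_i).E_i.
\end{equation}

\subsection{Narrow cycles and weighted bundles}

Let $\Gamma'\to\Gamma$ be an unramified covering of degree $r$, not
necessarily connected. A \emph{cycle} on $\Gamma'$ is a formal sum
$D=\sum d_vE_v$ over its vertices with $d_v\in\QQ$. We put $E_v^2=-e_i$ if
$v$ lies over $i$, and for $v\ne v'$ we let $E_v.E_{v'}$ be the number of
edges joining $v$ to $v'$. Cycles on $\Gamma$ are identified with their
pullbacks. If $t_i$ is the Euclidean norm of the vector of coefficients of
$D$ over $i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:definite}
-D^2\ge-\Bigl(\sum t_iE_i\Bigr)^2.
\end{equation}
So the form on $\Gamma'$ is negative definite.

Let $[D]$ be the set of narrow cycles that differ from $D$ by an integral
cycle. Its members are obtained by choosing real numbers $u_i$ and moving
all the coefficients over $i$ into $(u_i-1,u_i]$. The minimum in
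\eqref{def:kappa} exists by \eqref{eq:definite}, and the choice $u_i=1$
shows that $\kappa(\Gamma)\le\sum e_i$.

A \emph{block} $\beta$ of a narrow cycle $D$ is a maximal set of vertices
lying over one vertex $i$ and having the same coefficient. We write
$m_\beta$ for its cardinality and $E_\beta=\sum_{v\in\beta}E_v$, so that
$E_\beta^2=-m_\beta e_i$. All members of $[D]$ have the same blocks. As an
ordered set, $[D]$ is a product of chains, one for each $i$. One moves a
step down the $i$-th chain by subtracting $E_\beta$, where $\beta$ is the
\emph{top block} over $i$, that is, the one with the largest coefficient.

\begin{Definition}
Let $D$ be a narrow cycle on $\Gamma'$. A \emph{weighted bundle of type
$(\Gamma',D)$} is a rank $r$ vector bundle $\cF$ on $\tilde X$ with an
increasing flag of subbundles in each $\cF|_{E_i}$, such that:
\begin{enumerate}
\item the successive quotients $\cQ_\beta$ of the flag on $E_i$ are indexed
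by the blocks over $i$, in the order of increasing coefficients, and
$\rk\cQ_\beta=m_\beta$;
\item the fibre of $\cF$ at a node has a basis, indexed by the edges $vv'$
over this node, in which the members of the two flags are spanned by the
vectors with $d_v\le t$ and with $d_{v'}\le t$, respectively, for $t\in\QQ$.
\end{enumerate}
We define a linear function $\ell$ on the span of the $E_\beta$ by
$\ell(E_\beta)=\deg\cQ_\beta-\frac12K.E_\beta$.
\end{Definition}

This is a way of recording a parabolic bundle with rational weights. Any two
flags in a vector space are split by a common basis. Hence a bundle with
flags on the curves $E_i$, each labelled by increasing rational numbers that
differ by less than $1$, is a weighted bundle of some type. Near every point
of $E$ a weighted bundle has an \emph{adapted basis}
$\eps_1,\dots,\eps_r$, that is, a basis splitting the flags. At a node it is
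obtained by lifting the basis in (2) to both branches and then to
$\tilde X$. For each $E_i$ through the point, the vector $\eps_\nu$ belongs
to a block $\beta(\nu,i)$.

We say that $B=\sum b_\beta E_\beta$ is \emph{admissible} if over each $i$
the numbers $b_\beta$, listed in the order of the flag, are non-decreasing
and differ from each other by at most $1$. Let $y_i$ be a local equation of
$E_i$. If $B$ is admissible and integral, then the sections
\begin{equation}\label{eq:basis}
\Bigl(\prod\nolimits_iy_i^{\,b_{\beta(\nu,i)}}\Bigr)\eps_\nu,\qquad
\nu=1,\dots,r,
\end{equation}
generate a vector bundle that agrees with $\cF$ over $U$. It does not depend
on the adapted bases, because a change of adapted basis is block triangular
modulo $y_i$.

For $D'\in[D]$ the cycle $D-D'$ is admissible and integral, and we denote
the resulting bundle by $\cF_{D'}$. These bundles increase with $D'$, we have
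$\cF_D=\cF$, and $\cF_{D'+Z}=\cF_{D'}(Z)$ for integral cycles $Z$ on
$\Gamma$. Each $\cF_{D'}$ is a weighted bundle of type $(\Gamma',D')$ with
adapted bases \eqref{eq:basis}: its flag on $E_i$ is cut out by the bundles
$\cF_{D''}$ with $D'-E_i\le D''\le D'$.

\subsection{Chern characters on Kummer coverings}\label{Kummer}

By \cite[Proposition 1.6 and its proof]{LaII} there is a reduced divisor $H$
on $\tilde X$, without exceptional components and meeting every $E_i$, such
that $E+H$ has simple normal crossings and the following holds. For every
sufficiently large prime $N$ there is a Galois covering
$\pi:\tilde X_N\to\tilde X$ with group $G=\mu_N^2$, where $\tilde X_N$ is a
good resolution $f_N$ of a normal surface singularity. The covering is
\'etale outside $E+H$ and has ramification index $N$ along $E+H$. At each
crossing of $E+H$ it is given, \'etale locally, by extracting $N$-th roots
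of both local equations.

Each crossing has a single preimage, so the smooth curve
$C_i=\pi^{-1}(E_i)_{\rm red}$ is connected. We have $\pi^*E_i=NC_i$, the map
$C_i\to E_i$ has degree $N$, and $C_i.C_j=E_i.E_j$ for all $i,j$. On
$\tilde X_N$ we use the function $\theta_N=\theta_{\pi^*\omega_{\tilde X}}$.

Let $\cF$ be a weighted bundle of type $(\Gamma',D)$. If $B$ is admissible
and $NB$ is integral, then \eqref{eq:basis} defines a $G$-equivariant bundle
$\cG_B$ on $\tilde X_N$, where $y_i^{1/N}$ stands for a local equation of
$C_i$. If $ND$ is integral, then $\cG_D$ does not change when $(\cF,D)$ is
replaced by $(\cF_{D'},D')$. This is the usual passage from parabolic to
equivariant bundles (see \cite{Bi}), and the next lemma is a relative form
of the formula for the parabolic Chern character (cf.\ \cite{IS}).

\begin{Lemma}\label{lem:character}
If $B$ is admissible and $NB$ is integral, then
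$$\frac{\theta_N(\cG_B)}{N^2}=\theta(\cF)-\ell(B)+\frac12B^2.$$
\end{Lemma}

\begin{proof}
For $B=0$ this follows from (L2). Suppose that both $B$ and
$B'=B+E_\beta/N$ are admissible, where $\beta$ lies over $i$. Then
$\cQ=\cG_B/\cG_{B'}$ is a bundle of rank $m_\beta$ on $C_i$. Away from the
nodes it is the pullback of $\cQ_\beta$ twisted by
$\cO_{C_i}(-Nb_\beta C_i)$. At a point of $C_i\cap C_j$ its basis vectors
are multiplied in addition by $y_j^{\,b_{\beta(\nu,j)}}$, and $y_j^{1/N}$ is
a local parameter on $C_i$. Hence $\deg\cQ=N(\deg\cQ_\beta-B.E_\beta)$, and
\eqref{eq:elementary} on $\tilde X_N$ gives
$$\theta_N(\cG_B)-\theta_N(\cG_{B'})
=N\bigl(\ell(E_\beta)-B.E_\beta\bigr)-\tfrac12E_\beta^2.$$
So the formula holds for $B$ if and only if it holds for $B'$.

Lowering by $1/N$ the first of the largest coefficients over $i$ preserves
admissibility. Repeating this operation we can bring both $B$ and $0$ to
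$-nE$ for a large integer $n$, which proves the lemma.
\end{proof}

\begin{Corollary}\label{cor:bogomolov}
Every weighted bundle of type $(\Gamma',D)$ satisfies
$\theta(\cF)\le\ell(D)-\frac12D^2$.
\end{Corollary}

\begin{proof}
The cycle $B=\lfloor ND\rfloor/N$ is admissible and $\theta_N(\cG_B)\le0$.
Apply Lemma \ref{lem:character} and let $N$ tend to infinity.
\end{proof}

\section{The optimal lower bound}

In this section we prove the following theorem.

\begin{Theorem}\label{thm:local}
In every characteristic $\alpha_x^-\ge\lambda_x$. In characteristic zero
$\alpha_x^-=\lambda_x$.
\end{Theorem}

By (L1), a lower bound for $a(x,\cE)$ follows from the existence of an
extension with large $\theta$. We find one by descent from the Kummer
coverings. For the converse we start from an arbitrary type and deform a
weighted bundle until $\chi(f,\cF)$ vanishes.

\subsection{Equivariant extensions}

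\begin{Proposition}\label{prop:descent}
Let $\cE$ be a reflexive sheaf of rank $r$ on $X$. For every large prime $N$
there is a weighted extension of $\cE$ of some type $(\Gamma',D)$, with $ND$
integral, for which the bundle $\cG=\cG_D$ has the following properties.
\begin{enumerate}
\item Every Harder--Narasimhan slope $\mu$ of $\cG|_{C_i}$ satisfies
$|\mu-\frac N2K.E_i|\le\frac12e_i$.
\item $a(x,\cE)\ge-r\lambda_x+\theta_N(\cG)/N^2-c/N$, where $c$ depends only
on $\Gamma$ and $r$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Consider the $G$-invariant extensions of $\pi^*(\cE|_U)$ to $\tilde X_N$. By
(L2) and \eqref{eq:discrete}, one of them, say $\cG$, maximizes $\theta_N$.

The Harder--Narasimhan filtration of $\cG|_{C_i}$ is $G$-invariant. Let
$\cQ$ be its last quotient and $\cS$ its first term. There are invariant
extensions $\cG'\subset\cG\subset\cG''$ with $\cG/\cG'=\cQ$ and
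$\cG''/\cG=\cS(C_i)$. Maximality and \eqref{eq:elementary} give
$$\mu(\cQ)-\tfrac N2K.E_i+\tfrac12e_i\ge0,\qquad
\mu(\cS)-\tfrac N2K.E_i-\tfrac12e_i\le0,$$
which is (1).

Next we show that $\cG$ comes from a weighted bundle. Let $\Lambda$ be its
stalk at the generic point of $C_i$, let $\varpi$ be a uniformizer at this
point which is an eigenvector of $G$, and let $V$ be the generic fibre of
$\cE$. The lattices $\Lambda_n=\{\eps\in V:\varpi^n\eps\in\Lambda\}$ increase
with $n$, and $\Lambda_{n-N}=y_i\Lambda_n$. The module $\Lambda$ is spanned
by eigenvectors of $G$, and each of them is the product of a rational
function on $\tilde X_N$ and an element of $V$. So $\Lambda$ is generated by
the sets $\varpi^n\Lambda_n$ with $-N<n\le0$. Let $\cF$ be the extension
defined by the lattices $\Lambda_0$. Give it the flags induced by
$\Lambda_n/\Lambda_{-N}$, and attach the coefficient $n/N$ to each nonzero
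quotient $\Lambda_n/\Lambda_{n-1}$. If $(\Gamma',D)$ is its type, then
$\cG=\cG_D$. After replacing $\cF$ by some $\cF_{D'}$ we may assume that
$-D^2\le r\kappa(\Gamma)$.

Since $D$ is narrow and $ND$ is integral, the cycles $D\pm E_\beta/N$ are
admissible for every block $\beta$. The corresponding bundles are invariant
extensions. So maximality and Lemma \ref{lem:character} imply that
$$|\ell(E_\beta)-D.E_\beta|\le\frac{m_\beta e_i}{2N}$$
for $\beta$ over $i$. By \eqref{eq:definite} the coefficients of $D$ are
bounded in terms of $\Gamma$ and $r$. Hence $|\ell(D)-D^2|\le c/N$, and
another application of Lemma \ref{lem:character} gives
$$\theta(\cF)=\frac{\theta_N(\cG)}{N^2}+\ell(D)-\frac12D^2
\ge\frac{\theta_N(\cG)}{N^2}-\frac r2\kappa(\Gamma)-\frac cN.$$
Since $\chi(f,\cF)\ge0$, assertion (2) follows from (L1).
\end{proof}

\subsection{Weighted bundles without cohomology}

Note that through every smooth point $y$ of $E$ there passes a prime divisor
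on $\tilde X$ which is transversal to $E$ and meets it only at $y$. Indeed, a
non-exceptional prime divisor is finite over the henselian scheme $X$, so it
is a local scheme. It is therefore contained in every open neighbourhood of
its closed point.

\begin{Lemma}\label{lem:deform}
Let $\cF$ be a weighted bundle of type $(\Gamma',D)$ with all
$m_\beta\ge2$. Let $D_1\le D_2$ be members of $[D]$ and let $\sigma$ be a
nonzero global section of $\cQ=\cF_{D_2}/\cF_{D_1}$. Let $D_0\ge D_1$ be the
least member of $[D]$ such that $\sigma$ is a section of
$\cQ_0=\cF_{D_0}/\cF_{D_1}$. Assume that the map $H^1(\cQ_0)\to H^1(\cQ)$ is
nonzero. Then there is a family $\cF^\tau$, $\tau\in{\mathbb A}^1$, of
weighted bundles of type $(\Gamma',D)$ such that $\cF^0=\cF$, all the
quotients $\cF^\tau_{D'}/\cF^\tau_{D''}$ vary in flat families, and
$h^0(\cF^\tau_{D_2}/\cF^\tau_{D_1})<h^0(\cQ)$ for general $\tau$.
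\end{Lemma}

\begin{proof}
The quotient of a vector bundle on $\tilde X$ by a locally free subsheaf has
no nonzero sections of finite support. So whether $\sigma$ lies in a given
$\cF_{D'}/\cF_{D_1}$ is decided at the generic points of $E$, and $D_0$
exists. If $E_i$ lies in the support of $\cQ_0$, then by minimality $\sigma$
has nonzero image in the top quotient of the flag of $\cF_{D_0}|_{E_i}$.
Choose on each such $E_i$ a point which is not a node and at which this
image does not vanish. The complement of these points in the support of
$\cQ_0$ is affine, so $H^1(\cQ_0)$ is generated by the local cohomology at
these points. Hence for one of them, say $y\in E_i$, the map
$H^1_y(\cQ_0)\to H^1(\cQ)$ is nonzero.

Let $S$ be a transversal prime divisor through $y$. Let $W$ be a small
affine neighbourhood of $y$, meeting no other component of $E$, on which $S$
is principal. We can choose an adapted basis of $\cF_{D_0}|_W$ in which
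$\eps_1$ lifts $\sigma$ and both $\eps_1$ and $\eps_2$ belong to the top
block. For $h\in\cO(W\setminus S)$ consider the endomorphisms
$$\xi=h\,\eps_\nu\otimes\eps_1^*\quad(\nu\ge2),\qquad
\xi=h\,(\eps_1+\eps_2)\otimes(\eps_1^*-\eps_2^*).$$
They satisfy $\xi^2=0$. They annihilate the proper members of the flag, so
over $W\setminus S$ they preserve every $\cF_{D'}$. The elements $\xi\sigma$
generate the group $H^0(W\setminus S,\cQ_0)$, which maps onto
$H^1_y(\cQ_0)$. Thus for one of them the \v Cech class of $\xi\sigma$, for
the covering by $W$ and $\tilde X\setminus S$, is nonzero in $H^1(\cQ)$.

Define $\cF^\tau_{D'}$ by gluing the restrictions of $\cF_{D'}$ to $W$ and
to $\tilde X\setminus S$ with the automorphism $1+\tau\xi$. These families
are constant on both open sets, which gives flatness and preserves the type.
Up to sign, the class of $\xi\sigma$ is the obstruction to lifting $\sigma$
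over $k[\tau]/(\tau^2)$. If $h^0$ were constant near $\tau=0$, then every
section would lift, by Grauert's theorem. So by semicontinuity it is smaller
for general $\tau$.
\end{proof}

\begin{Proposition}\label{prop:realization}
Let $\Gamma'\to\Gamma$ be a covering of degree $r$ and let $D$ be a narrow
cycle on $\Gamma'$ such that $-D^2\le-D'^2$ for all $D'\in[D]$. Then there
is a nonzero vector bundle $\cF$ on $\tilde X$ with
$$\chi(f,\cF)=0\qquad\text{and}\qquad
\frac{\theta(\cF)}{\rk\cF}\le\frac{D^2}{2r}.$$
\end{Proposition}

\begin{proof}
Replace $(\Gamma',D)$ by a disjoint union of several copies of itself. This
does not change $D^2/r$. It also preserves the hypothesis, since a member of
$[D]$ is constant on blocks and hence is the same on all the copies. So we
may assume that $m_\beta\ge2$ and $(D+K/2).E_\beta\in\ZZ$ for every block.

Gluing copies of the curves $E_i$ according to $\Gamma'$ gives an \'etale
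covering of $E$. Since $X$ is henselian, it extends to a finite \'etale
covering $\rho:Y\to\tilde X$ (see \cite[Tag 0A48]{St}). Using transversal
divisors we find a line bundle $\cM$ on $Y$ with
$\cM.E_\beta=(D+K/2).E_\beta$ for all $\beta$. The restriction of
$\cF=\rho_*\cM$ to $E_i$ is the direct sum of the $\cM|_{E_v}$ for $v$ over
$i$. Ordering the summands by $d_v$ makes $\cF$ a weighted bundle of type
$(\Gamma',D)$, with $\cF_{D'}=\rho_*(\cM(D'-D))$. It satisfies
\begin{equation}\label{eq:balanced}
\ell(D)=D^2,\qquad
\chi(\cF_{D_2}/\cF_{D_1})=\tfrac12(D_2^2-D_1^2)\quad
\text{for }D_1\le D_2\text{ in }[D].
\end{equation}
Indeed, $B=D_2-D_1$ is constant on blocks, so the Riemann--Roch formula on
the curve $B\subset Y$ shows that this Euler characteristic equals
$B.D_2-\frac12B^2$.

Let $Z$ be an effective integral cycle on $\Gamma$ such that
$\cO_{\tilde X}(-Z)$ is $f$-very ample. Fix $n>0$ so large that
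\begin{equation}\label{eq:tails}
H^0(\cF(nZ)|_Z)=0\qquad\text{and}\qquad H^1(\cF(-nZ)|_Z)=0.
\end{equation}
Now, among all weighted bundles of type $(\Gamma',D)$ that satisfy
\eqref{eq:balanced} and \eqref{eq:tails}, choose $\cF$ minimizing
$$\sum_{D\le D'\le D+nZ}h^0(\cF_{D'}/\cF)
+\sum_{D-nZ\le D'\le D}h^1(\cF/\cF_{D'}),$$
where $D'\in[D]$. In a family as in Lemma \ref{lem:deform}, conditions
\eqref{eq:balanced} and \eqref{eq:tails} hold for general $\tau$, and no
term of the sum increases. So no term can decrease. We claim that all the
terms vanish.

Suppose that $\cQ=\cF_{D'}/\cF$ occurs in the first sum and has a section
$\sigma\ne0$, and take $D'$ minimal with this property. Then $\cQ_0=\cQ$ in
Lemma \ref{lem:deform}. By \eqref{eq:balanced} and the hypothesis we have
$\chi(\cQ)\le0$, so $H^1(\cQ)\ne0$. The lemma decreases $h^0(\cQ)$, a
contradiction.

Suppose that $\cQ=\cF/\cF_{D'}$ occurs in the second sum and
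$H^1(\cQ)\ne0$, and take $D'$ maximal with this property. This time
$\chi(\cQ)\ge0$, so $\cQ$ has a section $\sigma\ne0$. The corresponding
$D_0$ satisfies $D'<D_0\le D$. Hence $H^1(\cF/\cF_{D_0})=0$, and
$H^1(\cQ_0)\to H^1(\cQ)$ is surjective. The lemma decreases $h^0(\cQ)$, and
therefore also $h^1(\cQ)$. This is again a contradiction, and the claim
follows.

Multiplication by a section of $\cO_Z(-Z)$ with finitely many zeros shows
that \eqref{eq:tails} remains true for all larger $n$. Together with the
claim this gives $H^0(\cF(mZ)/\cF)=0$ and $H^1(\cF/\cF(-mZ))=0$ for all
$m\ge n$. The first equality shows that every section over $U$ extends to
$\tilde X$. The second gives $H^1(\tilde X,\cF)=0$ by the theorem on formal
functions. So $\chi(f,\cF)=0$. Finally, Corollary \ref{cor:bogomolov} and
\eqref{eq:balanced} imply that $\theta(\cF)\le\frac12D^2$.
\end{proof}

\subsection{Proof of the formula for the lower constant}

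\begin{proof}[Proof of Theorem \ref{thm:local}]
By (L1), the bundles of Proposition \ref{prop:realization} show that
$\alpha_x^-\ge p_g+K^2/8-D^2/(2r)$. Taking the supremum over $(\Gamma',D)$
we get $\alpha_x^-\ge\lambda_x$.

Assume that $k$ has characteristic zero. Fix $\cE$ and let $\cG$ be as in
Proposition \ref{prop:descent}. The intersection matrix of the curves $C_i$
does not depend on $N$. So part (1) of that proposition bounds the square of
$c_1(f_N,\cG)/r-\pi^*K/2$ independently of $N$. By (L4), applied with
$T.C_i=e_i$, it also bounds $\Delta(f_N,\cG)$. Thus $\theta_N(\cG)$ is
bounded as $N$ tends to infinity, and part (2) gives
$a(x,\cE)\ge-r\lambda_x$.
\end{proof}

\section{The lower bound in positive characteristic}

In this section $k$ has characteristic $p>0$. We put
$\gamma_i=\max(0,(K+E).E_i)$, so that $P_x.E_i=\gamma_i$. By a \emph{cone}
we mean the vertex of $\Spec\bigoplus_{m\ge0}H^0(C,\cL^m)$, where $\cL$ is
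an ample line bundle on a smooth projective curve $C$. Its standard
resolution is induced by the total space of $\cL^{-1}$, and we write
$\rho:\tilde X\to C$ for the projection.

\begin{Theorem}\label{thm:charp}
We have $\alpha_x^-\le\lambda_x-P_x^2/24$, with equality for every cone.
\end{Theorem}

Proposition \ref{prop:descent} still applies, but $\theta_N(\cG)/N^2$ need
not tend to zero. It is controlled by the instability of the Frobenius
pullbacks of $\cG|_{C_i}$, which we estimate first.

\subsection{Frobenius pullbacks on curves}

For a bundle $\cV$ on a smooth projective curve, with Harder--Narasimhan
slopes $\mu_1,\dots,\mu_r$, put $\Var(\cV)=\sum_\nu(\mu_\nu-\mu(\cV))^2$.
Frobenius instability is usually bounded in terms of
$\mu_{\max}-\mu_{\min}$ (see \cite{Su}), or by comparison with the polygon
of an oper of the same rank (see \cite{JP}). We need a sharp bound for the
variance which is linear in the rank. Its proof uses Simpson's modification
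of transversal filtrations \cite{Si} and an algebraic form of the
Arakelov--Milnor inequality of \cite{BCGT}.

\begin{Lemma}\label{lem:variance}
Let a finite group $G$ act on a smooth projective curve $C$ of genus $g$,
and let $\cV$ be a $G$-equivariant bundle of rank $r$. Let $N$ be prime to
$p$ and let $\Sigma\subset C$ be a finite set, possibly empty. Assume that
every $y\in\Sigma$ is fixed by a subgroup $I_y\subset G$ of order $N$ that
acts faithfully on $C$ and trivially on the fibre of $\cV$ at $y$. If
$\gamma\ge\max(0,2g-2-(N-1)|\Sigma|)$, then
$$\Var(F^*\cV)\le p^2\Var(\cV)+\frac{p^2-1}{12}\,r\gamma^2.$$
Consequently, $\Var(F^{n*}\cV)\le p^{2n}(\Var(\cV)+r\gamma^2/12)$ for all
$n$.
\end{Lemma}

\begin{proof}
The hypothesis on the fibres passes to Frobenius pullbacks and to invariant
subquotients. So the last assertion follows by iteration. The
Harder--Narasimhan polygon of a filtered bundle lies below that of the
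associated graded bundle (see \cite{Sh}), so passing to the latter does not
decrease $\Var$. Applying this to the pullback of the Harder--Narasimhan
filtration of $\cV$, we may assume that $\cV$ is semistable. By continuity
we may also assume that $\gamma>0$.

Let $\nabla$ be the canonical connection on $\cW=F^*\cV$, and put
$\Omega'=\Omega_C(-(N-1)\Sigma)$, so that $\deg\Omega'\le\gamma$. For
invariant subbundles $\cS\subset\cS'\subset\cW$, the $\cO_C$-linear map
$\cS\to(\cW/\cS')\otimes\Omega_C$ induced by $\nabla$ takes values in
$(\cW/\cS')\otimes\Omega'$. Indeed, near $y\in\Sigma$ both bundles have
$I_y$-invariant bases, obtained by averaging, and an $I_y$-invariant
$1$-form vanishes at $y$ to order at least $N-1$.

Write $\deg_0\cS=\deg\cS-\mu(\cW)\rk\cS$. Call a finite decreasing
filtration $(\cW^j)_{j\in\ZZ}$ of $\cW$ by invariant subbundles
\emph{transversal} if $\nabla\cW^j\subset\cW^{j-1}\otimes\Omega_C$ for all
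$j$. We claim that every transversal filtration satisfies
\begin{equation}\label{eq:AM}
\delta:=\sum_j\deg_0\cW^j\le\frac{p^2-1}{12}\,r\gamma.
\end{equation}
This implies the lemma. To see it, let $\cW^{\ge t}$ be the part of the
Harder--Narasimhan filtration with slopes at least $\mu(\cW)+t$. Comparison
of slopes shows that the map
$\cW^{\ge t}\to(\cW/\cW^{\ge t-\gamma})\otimes\Omega'$ vanishes. So for each
$t$ the filtration $(\cW^{\ge t+j\gamma})_j$ is transversal, and
$$\Var(\cW)=\int_\RR\deg_0\cW^{\ge t}\,dt
=\int_0^\gamma\sum_j\deg_0\cW^{\ge t+j\gamma}\,dt
\le\frac{p^2-1}{12}\,r\gamma^2.$$

We now prove \eqref{eq:AM}. If $\cW^j=\cW^{j-1}$, then by Cartier descent
$\cW^j$ is the pullback of a subbundle of $\cV$, so $\deg_0\cW^j\le0$. There
are at most $r$ other indices. Thus $\delta\in\frac1r\ZZ$ is bounded above,
and we may take a transversal filtration maximizing it. Put
$\cA^j=\cW^j/\cW^{j+1}$ and $\cA=\bigoplus\cA^j$. Then
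$\delta=\sum j\deg_0\cA^j$, and $\nabla$ induces maps
$\vartheta:\cA^j\to\cA^{j-1}\otimes\Omega'$. Since $\nabla$ has zero
$p$-curvature, $\vartheta^p=0$. Let $\cS=\bigoplus\cS^j$ be a subbundle of
$\cA$ invariant under $G$ and $\vartheta$. Replacing each $\cW^{j+1}$ by the
preimage of $\cS^j$ in $\cW^j$ gives a transversal filtration and adds
$\deg_0\cS$ to $\delta$. Hence $\deg_0\cS\le0$.

At the generic point of $C$, the pair $(\cA,\vartheta)$ is a direct sum of
graded Jordan blocks. Each of them occupies an interval $[a,b]$ of at most
$p$ consecutive degrees. For $c\in\frac12\ZZ$ let $\cS_c$ be the subbundle
whose generic fibre is the sum of the Jordan blocks with $(a+b)/2\ge c$. In
degree $j$ this fibre is the sum of the spaces
$\cA^j\cap\im\vartheta^m\cap\ker\vartheta^{n+1}$ over $m,n\ge0$ with
$m-n\ge2(c-j)$. So $\cS_c$ is independent of the decomposition and is
invariant under $G$ and $\vartheta$. Put $\cB_c=\cS_c/\cS_{c+1/2}$. For
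$t>0$ with $c+t\in\ZZ$ the map
$\vartheta^{2t}:\cB_c^{c+t}\to\cB_c^{c-t}\otimes\Omega'^{\otimes2t}$ is
generically an isomorphism. Therefore
\begin{align*}
\delta&=\sum_cc\deg_0\cB_c
+\sum_c\sum_{t>0}t\bigl(\deg\cB_c^{c+t}-\deg\cB_c^{c-t}\bigr)\\
&\le\frac12\sum_c\deg_0\cS_c+\gamma\sum_c\sum_{t>0}2t^2\rk\cB_c^{c+t}.
\end{align*}
In the last line the first sum is non-positive. A Jordan block of size $n$
contributes $n(n^2-1)/12\le n(p^2-1)/12$ to the double sum. This proves
\eqref{eq:AM}.
\end{proof}

\subsection{Proof of the bound in positive characteristic}

\begin{Lemma}\label{lem:energy}
Let $\cF$ be a bundle of rank $r$ and $\cL$ a line bundle on $\tilde X$, and
put
$$\sigma_i=r\bigl(\mu(\cF|_{E_i})-\tfrac12\cL.E_i\bigr)^2
+\limsup_{n\to\infty}p^{-2n}\Var(F^{n*}\cF|_{E_i}).$$
If $Z=\sum z_iE_i$ is a rational cycle with $w_i=-Z.E_i>0$ for all $i$, then
$$-\theta_\cL(\cF)\le\sum_i\frac{z_i\sigma_i}{2w_i}.$$
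Equality holds if $x$ is a cone and $\cF$ and $\cL$ are pulled back by
$\rho$.
\end{Lemma}

\begin{proof}
All $z_i$ are positive, and we may assume that they are integers. Put
$q=p^n$ and $\cH=F^{n*}\cF\otimes\cL^{-\lfloor q/2\rfloor}$. By (L2) we have
$\theta(\cH)=q^2\theta_\cL(\cF)+O(q)$, so (L1) and (L3) give
$\chi(f,\cH)=-q^2\theta_\cL(\cF)+O(q)$. On the other hand,
\begin{equation}\label{eq:sum}
\chi(f,\cH)\le\sum_{m\ge1}h^0(\cH(mZ)|_Z)+\sum_{m\ge0}h^1(\cH(-mZ)|_Z).
\end{equation}
The sheaf $\cO_Z$ has a filtration whose quotients are line bundles on the
curves $E_i$, with $z_i$ of them on $E_i$. A semistable bundle of rank $r'$
and slope $\mu$ on a curve of genus $g$ has $h^0\le r'(\mu+1)_+$ and
$h^1\le r'(2g-1-\mu)_+$. Let $\mu_{i\nu}=O(q)$ be the Harder--Narasimhan
slopes of $\cH|_{E_i}$. Then, for some $c$ independent of $n$, the right
hand side of \eqref{eq:sum} is at most
$$\sum_{i,\nu}z_i\sum_{m\ge0}
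\bigl((\mu_{i\nu}-mw_i+c)_++(-\mu_{i\nu}-mw_i+c)_+\bigr)
=\sum_{i,\nu}\frac{z_i\mu_{i\nu}^2}{2w_i}+O(q).$$
Since $\limsup q^{-2}\sum_\nu\mu_{i\nu}^2=\sigma_i$, the inequality follows.

In the case of a cone take $Z=E$. The cohomology of $\cH$ is then graded,
and \eqref{eq:sum} is an equality. A bundle on $C$ with Harder--Narasimhan
slopes $\mu_\nu$ has $h^0\ge\sum(\mu_\nu-g+1)_+$ and
$h^1\ge\sum(g-1-\mu_\nu)_+$, by the Riemann--Roch formula for the terms of
the filtration and for the quotients by them. So the above estimate is an
equality up to $O(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Fix $\cE$ and let $\cG$ be as in Proposition \ref{prop:descent}. Let
$\Sigma\subset C_i$ be the preimage of $E_i\cap H$. For $y\in\Sigma$ let
$I_y$ be the inertia group of the branch of $\pi^{-1}(H)$ through $y$. It
acts faithfully on $C_i$ and fixes $y_i^{1/N}$, so by \eqref{eq:basis} it
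acts trivially on the fibre of $\cG$ at $y$. If $E_i$ contains $\delta_i$
nodes of $E$, the Hurwitz formula gives
$$2g(C_i)-2-(N-1)|\Sigma|=N(2g(E_i)-2)+(N-1)\delta_i\le N\gamma_i.$$
By Lemma \ref{lem:variance} and Proposition \ref{prop:descent}(1), the
numbers $\sigma_i$ attached to $\cG$ and $\pi^*\omega_{\tilde X}$ satisfy
$\sigma_i\le r(e_i^2/4+N^2\gamma_i^2/12)$.

For rational $\epsilon>0$ let $Z_\epsilon=\sum z_iE_i$ be the cycle with
$-Z_\epsilon.E_i=\gamma_i+\epsilon$. Applying Lemma \ref{lem:energy} on
$\tilde X_N$ to the cycle $\sum z_iC_i$, we obtain
$$\limsup_{N\to\infty}\frac{-\theta_N(\cG)}{N^2}
\le\frac r{24}\sum_i\frac{z_i\gamma_i^2}{\gamma_i+\epsilon}
\le-\frac r{24}Z_\epsilon^2.$$
As $\epsilon$ tends to zero, $Z_\epsilon$ tends to $-P_x$. So Proposition
\ref{prop:descent}(2) gives $a(x,\cE)\ge-r(\lambda_x-P_x^2/24)$.

Now let $x$ be the cone over $(C,\cL)$, where $C$ has genus $g$ and
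$\deg\cL=d$. Directly from the definition, $\kappa(\Gamma)=d/4$. If
$g\le1$, then $P_x=0$ and equality follows from Theorem \ref{thm:local}. Let
$g\ge2$, so that $-P_x^2=(2g-2)^2/d$. Take a line bundle $\cM$ of degree
$g-1$ on $C$ without cohomology, and $r=p^j$ with $rd>g-1$. Put
$\cV=F^j_*\cM$ and $\cF=\rho^*\cV$. By the projection formula,
$$\chi(f,\cF)=\sum_{m\ge1}h^0(\cM\otimes\cL^{-mr})
+\sum_{m\ge0}h^1(\cM\otimes\cL^{mr})=0.$$
The bundle $\cV$ has rank $r$ and slope $g-1=\frac12K.E-\frac d2$. The
canonical filtration of $F^{j*}\cV$, given by the powers of the ideal of the
diagonal, has the quotients $\cM\otimes\omega_C^i$ for $0\le i<r$. It is the
Harder--Narasimhan filtration, and it remains so after further Frobenius
pullbacks. Since $\omega_{\tilde X}=\rho^*(\omega_C\otimes\cL)$, the case of
equality in Lemma \ref{lem:energy} gives
$$-\frac{\theta(\cF)}r
=\frac1{2d}\Bigl(\frac{d^2}4+\frac{(2g-2)^2}{12}\bigl(1-r^{-2}\bigr)\Bigr)
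=\frac{\kappa(\Gamma)}2-\frac{P_x^2}{24}\bigl(1-r^{-2}\bigr).$$
It remains to use (L1) and let $j$ tend to infinity.
\end{proof}

\section{Upper bounds for the correction terms}

In this section the characteristic is arbitrary.

\subsection{Complete intersections}

\begin{Theorem}\label{thm:lci}
If $(X,x)$ is a complete intersection singularity, then $a(x,\cE)\le0$ for
every reflexive sheaf $\cE$. In other words, $\alpha_x^+=0$.
\end{Theorem}

As in \cite{Du}, the idea is to compare the Frobenius morphism of $X$ with
that of a smooth ambient space.

\begin{proof}
Assume first that $k$ has characteristic $p>0$. The sheaf $\cE$ is defined
on an affine \'etale neighbourhood of the singular point. Compactifying it,
resolving the other singularities and extending $\cE$, we may assume that
$X$ is a normal projective surface, smooth outside $x$. Let
$\iota:X\to\PP=\PP^{c+2}$ be a closed embedding with ideal $\cI$. It is a
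regular embedding, so $\cC=\cI/\cI^2$ is a bundle of rank $c$. Write
$\td(\cC^*)^{-1}=1+\tau_1+\tau_2$ and put
$$J=\int_X\bigl(\ch_2(\cE)+c_1(\cE)\tau_1+r\tau_2\bigr).$$
By the Grothendieck--Riemann--Roch theorem on $\PP\setminus\{x\}$, the
components of $\ch(\iota_*\cE)$ of positive dimension are $r[X]$ and
$\iota_*(c_1(\cE)+r\tau_1)$. We also have $\tau_1+\td_1(\PP)|_X=-K_X/2$ and
$\chi(X,\cO_X)=\int_X(1+\tau_1+\tau_2)\td(\PP)$. So the Riemann--Roch
formula on $\PP$ gives
\begin{equation}\label{eq:ambient}
a(x,\cE)=\int_\PP\ch_{c+2}(\iota_*\cE)-J.
\end{equation}

Put $q=p^n$ and $\cM=F_\PP^{n*}\iota_*\cE$. Since $F_\PP$ is flat, $\cM$ is
Cohen--Macaulay of dimension two, and
\begin{equation}\label{eq:left}
\chi(\PP,\cM)=q^{c+2}\int_\PP\ch_{c+2}(\iota_*\cE)+O(q^{c+1}).
\end{equation}
Let $\cT=\bigoplus\cT^j$ be the graded algebra of $\cO_\PP/\cI^{[q]}$ for
the $\cI$-adic filtration. As $\cI$ is locally generated by a regular
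sequence, $\cT$ is the quotient of $\Sym\cC$ by the $q$-th powers of local
sections of $\cC$. It is a vector bundle of rank $q^c$ on $X$. If
$x_1,\dots,x_c$ are the Chern roots of $\cC$, then
$\ch(\cT)=\prod_i(1+e^{x_i}+\dots+e^{(q-1)x_i})$. Hence for $j=1,2$ the
class $\ch_j(\cT)$ equals $q^{c+j}\tau_j$ up to terms of lower degree in
$q$.

Let $\cM^j\subset\cM$ be the subsheaf of sections that lie in $\cI^j\cM$
away from $x$. This is a finite filtration, and $\cM^j/\cM^{j+1}$ has no
nonzero sections supported at $x$. Away from $x$ the sheaf $\cM$ is locally
free over $\cO_\PP/\cI^{[q]}$, so there $\cM^j/\cM^{j+1}$ coincides with the
reflexive sheaf $F_X^{[n]}\cE\otimes\cT^j$. It therefore embeds into this
sheaf, with cokernel of finite length. Consequently
\begin{equation}\label{eq:right}
\chi(\PP,\cM)\le\chi(X,F_X^{[n]}\cE\otimes\cT)=q^{c+2}J+O(q^{c+1}).
\end{equation}
In the last equality we used the Riemann--Roch formula on $X$, whose
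correction term is $O(q^c)$ by (L3), multiplicativity of the Chern character
\cite[Theorem 3.1]{LaII}, and the formula
$\int_X\ch_2(F_X^{[n]}\cE)=q^2\int_X\ch_2(\cE)$
\cite[Proposition 4.2]{LaI}. Now \eqref{eq:ambient}, \eqref{eq:left} and
\eqref{eq:right} imply that $a(x,\cE)\le0$.

Assume that $k$ has characteristic zero and return to the local notation.
Fix an extension $\cF$ and $\epsilon>0$. Choose a covering of $\tilde X$ and
a filtration that compute $c_2(f,\cF)$ to within $\epsilon$. All these data
are defined over an \'etale neighbourhood of the singular point, and they
spread out over a finitely generated subring $R\subset k$. We shrink
$\Spec R$ using generic flatness and base change. Then the geometric fibre
over a closed point $s$ is a normal complete intersection singularity $x_s$
with a good resolution, a regular covering and a filtration, and the degree,
the intersection numbers, $p_g$ and $\chi(f,\cF)$ are unchanged. By the
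definition of the relative second Chern class,
$c_2(f_s,\cF_s)\le c_2(f,\cF)+\epsilon$. So by (L1) and the first part of
the proof, $a(x,\cE)\le a(x_s,\cE_s)+\epsilon\le\epsilon$.
\end{proof}

\subsection{Other singularities}

\begin{Remark}
For every singularity $\alpha_x^+\le-K^2/8$ (cf.\ \cite[Theorem 3.12]{LaI}).
Indeed, the bundle $\cF=f^{[*]}\cE$ has $f_*\cF=\cE$ and is generated by
global sections outside a finite set. The cokernel of the map given by $r$
general sections has support finite over $X$. Hence
$\chi(f,\cF)=h^1(\tilde X,\cF)\le rp_g$, and the bound follows from (L1) and
(L2).
\end{Remark}

The next example shows that, in contrast to $\alpha_x^-$, the constant
$\alpha_x^+$ is not determined by the resolution graph (including the genera
of the curves) and $p_g$.

\begin{Example}\label{ex:17}
We consider two complex cones over curves of genus $17$, polarized by theta
characteristics $\cL$ with $h^0(\cL)=6$. Both are Gorenstein, with
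$E^2=-16$, $K=-3E$ and $p_g=17+6+1=24$.

The first curve is a smooth intersection of four quadrics in $\PP^5$, with
$\cL=\cO(1)$. Here $\alpha_x^+=0$ by Theorem \ref{thm:lci}. The second curve
is hyperelliptic, with $\cL=\cA^5(y_1+\dots+y_6)$, where $\cA$ is the
hyperelliptic pencil and the $y_i$ are distinct Weierstrass points. The line
bundle $\cF=\rho^*\cA^8$ has $c_1(f,\cF)=-E$, so $\theta(\cF)=-2$. Moreover,
$\chi(f,\cF)\ge h^1(\cA^8)=9$. Since $p_g+K^2/8=6$, (L1) gives
$\alpha_x^+\ge1$.
\end{Example}

\section{Global bounds and examples}

\subsection{Proper surfaces}

A reflexive module over a henselian local ring need not come from the given
surface, because its determinant need not. This does not affect the optimal
constants.

\begin{Proposition}\label{prop:global}
For a normal proper surface $X$ we have
$\alpha^\pm(X)=\sum_{x\in\Sing X}\alpha_x^\pm$.
\end{Proposition}

\begin{proof}
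The inequality $\le$ follows from $a(X,\cE)=\sum a(x,\cE)$. Conversely,
choose a nonzero reflexive $\cO^h_{X,x}$-module $M_x$ at each singular
point. Taking direct sums of copies, we may assume that they all have the
same rank $r$. Put $M_x'=M_x^{\oplus n}\oplus(\det M_x^{\oplus n})^*$. By
(L3), the quotient $a(x,M'_x)/(nr+1)$ tends to $a(x,M_x)/r$ as $n$ tends to
infinity. So it suffices to find a reflexive sheaf on $X$ that induces all
the $M_x'$.

The determinant of $M'_x$ is trivial. By Bourbaki's theorem
\cite[VII, \S4, no.~9]{Bo}, $M_x'$ is therefore an extension of an ideal
$I_x$ of finite colength by a free module of rank $nr$. Let $Y$ be a finite
set of smooth points such that $H^0(\omega_X)\to H^0(\omega_X|_Y)$ is
injective. Let $\cI\subset\cO_X$ be the ideal of finite colength defined by
the $I_x$ and by the maximal ideals of the points of $Y$. In the exact
sequence
$$\Ext^1(\cI,\cO_X)\to H^0(X,{\mathcal E}xt^1(\cI,\cO_X))\to H^2(X,\cO_X)$$
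the part of the middle term supported on $Y$ maps onto $H^2(X,\cO_X)$, by
Serre duality. The local $\Ext$ groups have finite length, so they are
unchanged by henselization. Hence there is an extension of $\cI$ by
$\cO_X^{\oplus nr}$ with the prescribed classes at the singular points. Its
double dual is the required sheaf.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Combine Proposition \ref{prop:global} with Theorems \ref{thm:local},
\ref{thm:charp} and \ref{thm:lci}.
\end{proof}

\subsection{Computation of the covering invariant}

Below, a sum over $ij$ or $vv'$ runs through the edges of $\Gamma$ or of
$\Gamma'$, respectively.

\begin{Proposition}\label{prop:reduced}
Assume that $w_i=-E.E_i\ge0$ for all $i$, that is, the fundamental cycle is
reduced. Then $\kappa(\Gamma)$ is the maximum on $[0,\frac12]^s$ of the
concave function
$$\Phi(x)=\sum_iw_ix_i(1-x_i)+\sum_{ij}(x_i+x_j)(1-x_i-x_j).$$
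If moreover $\Gamma$ is bipartite, for example a tree, then
$\kappa(\Gamma)$ is the squared covering radius of $\bigoplus\ZZ E_i$.
\end{Proposition}

\begin{proof}
Let $\Gamma'$ be a covering of degree $r$, and put $w_v=w_i$ for $v$ over
$i$. For a cycle $D$ on $\Gamma'$ with real coefficients we have
$-D^2=\sum w_vd_v^2+\sum_{vv'}(d_v-d_{v'})^2$. Put $\psi(t)=\{t\}(1-\{t\})$,
where $\{t\}$ is the fractional part, and
$$\Psi(D)=\sum_vw_v\psi(d_v)+\sum_{vv'}\psi(d_v-d_{v'}).$$
If $x_v$ is the distance from $d_v$ to $\ZZ$, then $\psi(d_v)=x_v(1-x_v)$
and $\psi(d_v-d_{v'})\le\psi(x_v+x_{v'})$. Averaging the $x_v$ over the
fibres and using concavity, we get $\Psi(D)\le r\max\Phi$.

For $u\in[0,1]$ let $D_u\in[D]$ have all its coefficients in $(u-1,u]$. As a
function of $u$, each coefficient of $D_u$, and each difference of two
coefficients, has mean zero and takes values in the intersection of $(-1,1)$
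with a coset $t+\ZZ$. Its mean square is therefore $\psi(t)$. So the mean of
$-D_u^2$ is $\Psi(D)$, and $\kappa(\Gamma)\le\max\Phi$.

The maximum of $\Phi$ is attained at a rational point $x$. Let $\Gamma'$ be
$\Gamma$ if $\Gamma$ is bipartite, and its bipartite double covering
otherwise. Assign the coefficient $x_i$ or $-x_i$ to a vertex over $i$,
according to its side, and let $D$ be any cycle congruent to the result
modulo integral cycles. Then $\Psi(D)=r\max\Phi$, so $\Psi(tD)$ is maximal
at $t=1$. Since $\psi(t)+t^2$ is convex, so is $h(t)=\Psi(tD)-t^2D^2$. As
$h(0)=0$, the value $h(1)$ is at most the right derivative of $h$ at $1$,
which is at most $-2D^2$. Thus $-D^2\ge r\max\Phi$, and both assertions
follow.
\end{proof}

\begin{Proposition}\label{prop:general}
Let $\Gamma$ be arbitrary and let $Z=\sum z_iE_i\ne0$ be an integral cycle
with $w_i=-Z.E_i\ge0$ for all $i$. Then
$$\kappa(\Gamma)\le\frac1{12}\Bigl(-Z^2+\sum_ie_i+\sum_i\frac{w_i}{z_i}
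+\sum_{ij}\frac{\gcd(z_i,z_j)^2}{z_iz_j}\Bigr).$$
\end{Proposition}

\begin{proof}
Let $\langle t\rangle$ be the representative of $t+\ZZ$ in
$(-\frac12,\frac12]$. Its Fourier series is
$\sum_{n\ge1}(-1)^{n+1}\sin(2\pi nt)/(\pi n)$. So for positive integers
$a,b$ and real $y,y'$ there is an angle $\phi$ such that
$$\int_{-1/2}^{1/2}\langle y-at\rangle\langle y'-bt\rangle\,dt
=\frac{\gcd(a,b)^2}{ab}\sum_{n\ge1}\frac{\cos n\phi}{2\pi^2n^2}
\ge-\frac{\gcd(a,b)^2}{24ab}.$$
Given $D$ on a covering of degree $r$, put
$\eta_v=\langle d_v-tz_i\rangle$ for $v$ over $i$. The cycle
$D_t=tZ+\sum\eta_vE_v$ belongs to $[D]$, and
$$-D_t^2=-rt^2Z^2+\sum_i\sum_{v\mapsto i}(2w_it\eta_v+e_i\eta_v^2)
-2\sum_{vv'}\eta_v\eta_{v'},$$
where $Z^2$ is computed on $\Gamma$. Now integrate over $|t|<\frac12$. The
functions $t^2$ and $\eta_v^2$ have mean $1/12$. The inequality above applies
to $\eta_v\eta_{v'}$, and also to $-t\eta_v=\langle-t\rangle\eta_v$. So the
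mean of $-D_t^2/r$ is at most the stated bound.
\end{proof}

\begin{Remark}
Let $\kappa_N$ be defined by \eqref{def:kappa} using only cycles with
coefficients in $\frac1N\ZZ$. Then
$$\sqrt{\kappa_N}\le\sqrt{\kappa(\Gamma)}\le
\sqrt{\kappa_N}+\frac1N\sqrt{\textstyle\sum e_i}.$$
Indeed, if $D_N=\lfloor ND\rfloor/N$ and $D'\in[D_N]$, then
$D'+(D-D_N)\in[D]$, and one applies the triangle inequality. The number
$\kappa_N$ is the value of a finite linear program. Its unknowns are, for
every edge of $\Gamma$, the proportions of its lifts that carry a given pair
of coefficients modulo $\ZZ$. For each choice of the intervals
$(u_i-1,u_i]$ the number $-D'^2/r$ is linear in these proportions, and by
\eqref{eq:definite} only finitely many choices matter.
\end{Remark}

\begin{Example}
Let $x$ be an ordinary point of multiplicity $m$ on a surface in $\PP^3$.
The exceptional divisor of its blowup is a smooth plane curve of degree $m$,
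with $E^2=-m$ and $K=-(m-2)E$, and $p_g=\binom m3$. Since
$\kappa(\Gamma)=m/4$, we get $\lambda_x=(m^3-m)/24$. So if $X\subset\PP^3$
is a complex surface whose singularities are ordinary points of
multiplicities $m_j$, then
$$-\frac r{24}\sum_j(m_j^3-m_j)\le a(X,\cE)\le0,$$
and neither bound can be improved. For the cone over a smooth plane curve of
degree $m\ge3$ in any positive characteristic, Theorem \ref{thm:charp} gives
instead $\alpha_x^-=m(m^2-3m+4)/12$.
\end{Example}

\begin{Example}
For a Du Val singularity we have $\lambda_x=\kappa(\Gamma)/2$ on the minimal
resolution. The squared covering radii of the root lattices $A_n$, $D_n$,
$E_6$, $E_7$ are $\lfloor(n+1)^2/4\rfloor/(n+1)$, $n/4$, $4/3$, $3/2$ (see
\cite[Chapter 4]{CoS}), and they are lower bounds for $\kappa(\Gamma)$. They
are also upper bounds: for $A_n$ by Proposition \ref{prop:reduced}, and in
the other cases by Proposition \ref{prop:general} applied to the fundamental
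cycle.

For $E_8$ in characteristic zero, the reflexive modules correspond to the
representations of the binary icosahedral group $G\subset{\rm SL}_2$. The
module with character $\chi$ has
$$a(x,\cE)=\frac1{120}\sum_{g\ne1}\frac{\chi(g)-\chi(1)}{\det(1-g)}$$
(see \cite{La0}). For the nontrivial irreducible representations, of
dimensions $2,3,4,5,6,4,2,3$, the values of $-120\,a(x,\cE)$ are
$$119,\ 236,\ 350,\ 460,\ 565,\ 380,\ 191,\ 284.$$
So Theorem \ref{thm:local} gives $\lambda_x=191/240$ and
$\kappa(\Gamma)=191/120$. The lattice $E_8$ has covering radius $1$, so the
coverings $\Gamma'$ cannot be omitted from \eqref{def:kappa} even when
$\Gamma$ is a tree.
\end{Example}

\end{document}
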